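\documentclass[10pt]{article}

\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\Res}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{The Dilute XY Model in High Dimensions: Crossover, Order, and Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

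\begin{document}
\maketitle

\begin{abstract}
Consider the classical XY model at temperature $T$ on the open edges of Bernoulli bond
percolation on $\Z^d$ with parameter $p$. We determine its phase diagram near
$(p,T)=(p_c,0)$ up to constant factors. The results hold for $d\geq11$, and more generally
for every $d>6$ in which the critical percolation two-point function has mean-field decay.

We prove that the critical temperature satisfies
$$
T_c(p)\asymp p-p_c\qquad\text{as }p\downarrow p_c .
$$
The crossover exponent is therefore equal to one, as predicted by the scaling theory of
dilute magnets with continuous symmetry. Below a small multiple of $p-p_c$, the model has
long-range order, the magnetization is of order $p-p_c$, and the averaged correlation of
distant spins is of order $(p-p_c)^2$. When $p-p_c$ is at most a small multiple of $T$,
correlations decay exponentially, the susceptibility is of order $(T+|p-p_c|)^{-1}$, and
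the correlation length is of order $(T+|p-p_c|)^{-1/2}$.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

A ferromagnet on a diluted lattice can order only if the remaining bonds percolate, and its
critical temperature falls to zero at the percolation threshold. For Ising spins the rate
is known in every dimension: $1/T_c(p)$ grows like $\frac12\log(1/(p-p_c))$ \cite{ACCN}.
What is the rate when the spins have a continuous symmetry? Such spins can turn gradually
along a path, so a path of $k$ bonds loses its correlation already at temperature of order
$1/k$.

Scaling theory predicts a power law $T_c(p)\approx(p-p_c)^{\phi}$. The \emph{crossover
exponent} $\phi$ should be the exponent of the electrical resistance across one correlation
length, and should equal one above six dimensions \cite{Coniglio,HKL,HL,HA}. On the
rigorous side, Dario and Garban \cite{DG} proved that the XY model in $d\geq3$ has
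$T_c(p)>0$ for every $p>p_c$. Their argument does not identify a rate.

We prove the prediction $\phi=1$ for the XY model in high dimensions. We also find the
order of the magnetization below the crossover, and of the susceptibility and correlation
length above it.

The main difficulty is the proof of order. Dilution destroys reflection positivity, so
infrared bounds are unavailable. Moreover, at temperature of order $p-p_c$ an open path
stays coherent for only a bounded number of correlation lengths. Order must come from
averaging over many paths, and a logarithmic loss in their lengths or overlaps would change
the answer. We construct such paths from pieces of critical clusters and control their
overlaps with a second-moment estimate that is uniform in the number of pieces.

\subsection{Model and notation}

Let $\omega$ be the graph of open edges in nearest-neighbour bond percolation on $\Z^d$,
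with law $\Prob_p$ and critical point $p_c$. We write $\dist$ for graph distance in
$\omega$, and set
$$
\|x\|:=\max_i|x\cdot e_i|,\qquad |x|:=\max\{1,\|x\|\},\qquad
\Lambda_n:=\{x\in\Z^d:\|x\|\leq n\}.
$$
Let $\tau_p(x):=\Prob_p(0\conn x)$ and $\tau:=\tau_{p_c}$. Throughout the paper we assume
\begin{equation}
\label{eq:T}
d>6\qquad\text{and}\qquad \tau(x)\asymp|x|^{2-d}.
\end{equation}
This is a theorem for every $d\geq11$ \cite{Hara,FH}. The letters $c,C$ denote positive
constants that depend only on $d$ and may change between occurrences, and $a\asymp b$ means
$cb\leq a\leq Cb$.

\begin{definition}[XY model]
Let $F$ be a finite graph and $T>0$. The XY model on $F$ is the probability measure on
angles $\theta\in(\mathbb R/2\pi\Z)^{V(F)}$ with density proportional to
\begin{equation}
\label{eq:gibbs}
\exp\Bigl(\frac1T\sum_{\{a,b\}\in E(F)}\cos(\theta_a-\theta_b)\Bigr).
\end{equation}
Its two-point function is $\Phi_F(x,y):=\langle\cos(\theta_x-\theta_y)\rangle_F$. For an
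infinite graph, $\Phi_F$ is the increasing limit along finite subgraphs.
\end{definition}

Let $m_n(\omega)$ be the expectation of $\cos\theta_0$ in the XY model on $\omega$ with all
angles outside $\Lambda_n$ fixed to zero. It is nonincreasing in $n$. The averaged
two-point function and the magnetization are
$$
G_{p,T}(x):=\E_p[\Phi_\omega(0,x)],\qquad M(p,T):=\lim_{n\to\infty}\E_p[m_n].
$$
We define the susceptibility, correlation length, and critical temperature by
$$
\chi(p,T):=\sum_xG_{p,T}(x),\qquad
\xi(p,T)^2:=\frac{\sum_x\|x\|^2G_{p,T}(x)}{\chi(p,T)},\qquad
T_c(p):=\sup\{T:M(p,T)>0\}.
$$

\subsection{Main results}

\paragraph{The critical temperature.}
Our first theorem states that the phase boundary leaves the percolation threshold linearly.

\begin{theorem}[Crossover exponent]
\label{thm:main}
Assume \eqref{eq:T}. There are $c,C,\eps_0>0$ such that
$$
c\eps\leq T_c(p_c+\eps)\leq C\eps\qquad\text{for all }0<\eps\leq\eps_0 .
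$$
\end{theorem}

The next two theorems imply Theorem~\ref{thm:main}. They also show that the same bounds
hold if $T_c$ is defined by divergence of $\chi$, or by long-range order with free boundary
conditions.

\paragraph{The ordered phase.}
Below the crossover, the magnetization is comparable to the density of the infinite cluster.

\begin{theorem}[Long-range order]
\label{thm:order}
Assume \eqref{eq:T}. There are $c_1,\eps_0>0$ such that the following holds for
$0<\eps\leq\eps_0$, $p=p_c+\eps$, and $0<T\leq c_1\eps$. We have
\begin{equation}
\label{eq:order}
G_{p,T}(x)\geq c\eps^2\qquad\text{whenever }\|x\|\geq C\eps^{-1/2}\log(1/\eps).
\end{equation}
Moreover, $M(p,T)\asymp\eps$ and $\limsup_{x\to\infty}G_{p,T}(x)\leq C\eps^2$.
\end{theorem}

\paragraph{The disordered phase.}
Above the crossover, temperature $T$ has the same effect as lowering $p$ by an amount of
order $T$.

\begin{theorem}[Decay of correlations]
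\label{thm:decay}
Assume \eqref{eq:T}. There is $c_2\in(0,1/2)$ such that the following holds for
$0<T\leq1$ and $p_c/2\leq p\leq p_c+c_2T$. With $\varrho:=T+|p-p_c|$,
\begin{align}
\label{eq:decay-upper}
G_{p,T}(x)&\leq C|x|^{2-d}e^{-c\sqrt\varrho\,|x|}&&\text{for all }x,\\
\label{eq:decay-lower}
G_{p,T}(x)&\geq c|x|^{2-d}&&\text{for }|x|\leq2\varrho^{-1/2}.
\end{align}
Consequently,
$$
M(p,T)=0,\qquad \chi(p,T)\asymp\varrho^{-1},\qquad \xi(p,T)\asymp\varrho^{-1/2}.
$$
\end{theorem}

In particular, at $p=p_c$ the susceptibility diverges like $T^{-1}$ and the correlation
length like $T^{-1/2}$. The upper bounds extend to spins with more components.

\begin{corollary}[Spin $O(N)$ models]
\label{cor:ON}
Let $N\geq3$, and replace the XY model by the model with unit spins
$\sigma_a\in\mathbb R^N$ and interaction $\sigma_a\cdot\sigma_b$. In the range of
Theorem~\ref{thm:decay}, the magnetization vanishes, and the averaged two-point function in
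any finite box with free boundary conditions is at most $N/2$ times the right-hand side of
\eqref{eq:decay-upper}. In particular, the critical temperature at $p_c+\eps$ is at most
$C\eps$ for small $\eps>0$.
\end{corollary}

The proofs use only the symmetries and finite range of the lattice, \eqref{eq:T}, and the
estimates of Proposition~\ref{prop:inputs}. They therefore apply as well to the
sufficiently spread-out lattices in $d>6$ for which those estimates are known.

\subsection{Proof strategy}

\paragraph{Decay.}
We apply the Lieb--Rivasseau inequality to the exterior of an intrinsic ball of radius
$r\asymp1/T$. The correlation inside the ball is damped by its effective resistance. The
correlation outside uses only edges that were not exposed when the ball was explored.
Averaging gives $G\leq g+w*G$ for a kernel $w$ of mass $O((Tr)^{-1/2})$, and this inequality
can be iterated once $Tr$ is large.

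\paragraph{Chains of critical paths.}
Let $L\asymp\eps^{-1/2}$. Percolation at $p_c+\eps$ dominates critical percolation together
with sparse open segments of a fixed length $R$. We join $0$ to $x$ by chains in which
critical paths of diameter $O(L)$ and length $O(L^2)$ alternate with segments. For large
$R$, consecutive critical paths start far enough apart to interact weakly. Cutting a chain
in two then changes its probability by at most a factor of two.

\paragraph{Order.}
A weighted family of paths with small overlaps gives a lower bound on the XY correlation.
We weight each chain by the reciprocal of its probability. To bound the second moment, we
condition on one chain and treat it as a potential acting on the other. The definition of a
chain includes a regularity condition that makes this potential small on average at every
junction. What remains is an exponential moment for the encounters of two transient random
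walks.

\subsection{Context and related work}

Coniglio \cite{Coniglio} related the thermal behaviour of dilute continuous spins to the
resistance of critical clusters. Harris, Kim, and Lubensky \cite{HKL} computed the
resistance exponent as $1+(6-d)/42+\cdots$ just below six dimensions, and the XY crossover
was analysed in \cite{HL,HA}. These works are not rigorous.

Long-range order for the undiluted XY model in $d\geq3$ is due to Fr\"ohlich, Simon, and
Spencer \cite{FSS}. The closest rigorous result to ours is that of Dario and Garban
\cite{DG}, who combine Wells' inequality with static renormalization to reach every
$p>p_c$. In the other direction, comparison with the Ising model \cite{AS} and \cite{ACCN}
give $T_c(p_c+\eps)\leq C/\log(1/\eps)$. Recent work treats the Villain model on
supercritical clusters \cite{DvEG} and the regularity of the planar critical curve on the
supercritical interval \cite{Pei}. We know of no earlier determination of the crossover
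exponent of the XY model on $\Z^d$.

Gu, Hutchcroft, and Li \cite{GHL} recently found the near-critical order of the
conductivity, the time constant, and the slab thresholds in high dimensions, under a
two-point assumption and for $d\geq9$. Their renormalization also uses sprinkling to join
critical clusters at the scale $\eps^{-1/2}$. We do not use their results. A conductivity
bound controls the expected overlap of two paths, whereas our proof of order needs an
exponential moment of the overlap.

Several of our tools come from earlier work. The passage from paths to correlations is due
to Garban and Spencer \cite{GS}. It builds on the synchronization estimator of Abbe,
Massouli\'e, Montanari, Sly, and Srivastava \cite{AMMSS} and on the exponential intersection
tails of Benjamini, Pemantle, and Peres \cite{BPP}. Weighting by reciprocal probabilities
follows Lyons \cite{Lyons}. Bounding the interaction of two connections by a triangle
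diagram, made small by separating their endpoints, goes back to \cite{AN,BA}, and
Lemma~\ref{lem:domination} is a simple case of the enhancement comparison of \cite{AG}.
The cutsets in Lemma~\ref{lem:balls} are a variant of the lanes of \cite{NP,KN}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:decay} proves
Theorem~\ref{thm:decay} and Corollary~\ref{cor:ON}. Section~\ref{sec:chains} constructs the
chains, and Section~\ref{sec:order} uses them to prove Theorems~\ref{thm:order}
and~\ref{thm:main}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Correlation inequalities}

The following inequalities hold on finite multigraphs, also when $1/T$ is replaced by
arbitrary nonnegative edge couplings. Write $F[U]$ for the subgraph induced by $U$.

\begin{proposition}[Classical inequalities]
\label{prop:classical}
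\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Ginibre \cite{Ginibre}.)} The quantity $\Phi_F(x,y)$ is nonnegative, and
it does not decrease when edges are added, couplings are increased, or vertices are
identified.
\item[(ii)] \emph{(Lieb, Rivasseau \cite{Lieb,Rivasseau}; see also \cite{vEL}.)} Let
$x\in U$ and $y\notin U$, and let $\partial U$ be the set of vertices of $U$ with a
neighbour outside $U$. Then
$$
\Phi_F(x,y)\leq\sum_{b\in\partial U}\Phi_{F[U]}(x,b)\,\Phi_F(b,y).
$$
\item[(iii)] \emph{(Messager, Miracle-Sol\'e, Pfister \cite{MMP}.)} Let
$\langle\cdot\rangle^\alpha$ be the measure obtained by replacing each
$\cos(\theta_a-\theta_b)$ in \eqref{eq:gibbs} by $\cos(\theta_a-\theta_b-\alpha_{ab})$,
for arbitrary phases $\alpha_{ab}=-\alpha_{ba}$. Then
$|\langle e^{i(\theta_x-\theta_y)}\rangle^\alpha|\leq\Phi_F(x,y)$.
\end{enumerate}
\end{proposition}

By (i), $G_{p,T}$ and $M(p,T)$ are nondecreasing in $p$ and nonincreasing in $T$. Let
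$\lambda$ be the mean of $\cos\zeta$ when $\zeta$ has density proportional to
$e^{(\cos\zeta)/T}$. Laplace's method gives
\begin{equation}
\label{eq:lambda}
\lambda\geq e^{-CT}\qquad(0<T\leq1).
\end{equation}
The correlation across a path of $k$ edges is $\lambda^k$, and spins in different
components are independent. Hence
\begin{equation}
\label{eq:trivial}
\lambda^{\dist(0,x)}\leq\Phi_\omega(0,x)\leq\1_{\{0\conn x\}},
\qquad M(p,T)\leq\Prob_p(0\conn\infty).
\end{equation}

The next lemma is the bound of McBryan and Spencer \cite{MS}, expressed through effective
resistance. All edges have unit conductance.

\begin{lemma}[Resistance damps correlations]
\label{lem:MS}
Let $T\leq1$, $x\notin S$, and $y\in S$. If $\Res$ is the effective resistance between $x$
and $S$ in $F$, then $\Phi_F(x,y)\leq e^{-T\Res/4}$.
\end{lemma}

\begin{proof}
For a real function $\varphi$, shift each $\theta_a$ by $i\varphi(a)$ in
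$\langle e^{i(\theta_x-\theta_y)}\rangle_F$ and take absolute values. This gives
$$
\Phi_F(x,y)\leq\exp\Bigl(\varphi(y)-\varphi(x)
+\frac1T\sum_{\{a,b\}\in E(F)}\bigl(\cosh(\varphi(a)-\varphi(b))-1\bigr)\Bigr).
$$
We may assume $\Res<\infty$. Let $v$ be the voltage of the unit current from $x$ to $S$,
with $v=0$ on $S$. Then $v(x)=\Res$, the energy of $v$ is $\Res$, and $v$ changes by at
most one across each edge. Take $\varphi=Tv/2$ and use $\cosh z-1\leq z^2$ for $|z|\leq1$.
\end{proof}

For lower bounds we use the argument of Garban and Spencer \cite{GS} in the following form.
Here $|\pi\cap\pi'|$ is the number of common edges of two paths.

\begin{lemma}[Paths carry correlations]
\label{lem:paths}
Let $\pi_1,\ldots,\pi_J$ be self-avoiding paths from $x$ to $y$ in $F$, and let
$X_1,\ldots,X_J\geq0$. Then
$$
\sum_jX_j\leq\Phi_F(x,y)\Bigl(\sum_{j,k}X_jX_k\lambda^{-2|\pi_j\cap\pi_k|}\Bigr)^{1/2}.
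$$
\end{lemma}

\begin{proof}
By monotonicity we may take $F$ finite. Let the $\theta_a$ be independent and uniform. Let
$\zeta_{ab}=-\zeta_{ba}$ be independent over edges and independent of $\theta$, with
density proportional to $e^{(\cos\zeta)/T}$. Put
$\alpha_{ab}:=\theta_a-\theta_b+\zeta_{ab}$. Given $\alpha$, the law of $\theta$ is
$\langle\cdot\rangle^\alpha$. Define
$$
Z:=\sum_jX_j\lambda^{-|\pi_j|}\prod_{(a,b)\in\pi_j}e^{i\alpha_{ab}}
=e^{i(\theta_x-\theta_y)}\sum_jX_j\lambda^{-|\pi_j|}\prod_{(a,b)\in\pi_j}e^{i\zeta_{ab}},
$$
where each path is oriented from $x$ to $y$. Then
$\E[Ze^{-i(\theta_x-\theta_y)}]=\sum_jX_j$. Since $Z$ is a function of $\alpha$,
Proposition~\ref{prop:classical}(iii) bounds this expectation by $\Phi_F(x,y)\,\E|Z|$. In
the $(j,k)$ term of $\E|Z|^2$, an edge on exactly one path contributes a factor $1$, and a
common edge contributes a factor of modulus at most $\lambda^{-2}$. Cauchy--Schwarz
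completes the proof.
\end{proof}

\subsection{High-dimensional percolation}

We use the Harris and BK inequalities \cite{Grimmett}, and three consequences of
\eqref{eq:T}.

\begin{proposition}[Known percolation estimates]
\label{prop:inputs}
Assume \eqref{eq:T}.
\begin{enumerate}
\item[(i)] \emph{(Hutchcroft, Michta, Slade \cite[Theorem 1.1]{HMS}.)} There is $a_0>0$
such that $\tau_q(x)\leq C|x|^{2-d}\exp(-3a_0\sqrt{p_c-q}\,|x|)$ for all $0<q\leq p_c$ and
all $x$.
\item[(ii)] \emph{(Chatterjee, Hanson \cite[Theorem 2]{CH}.)} For every $K>1$ there is
$c_K>0$ such that $\Prob_{p_c}(x\conn y\text{ inside }\Lambda_{Kn})\geq c_K|x-y|^{2-d}$
for all $n\geq1$ and $x,y\in\Lambda_n$.
\item[(iii)] \emph{(Kozma, Nachmias \cite[Section 3]{KN}.)} For critical percolation
restricted to any deterministic subgraph of $\Z^d$, the probability that some vertex is at
graph distance exactly $k$ from a given vertex is at most $C/k$.
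\end{enumerate}
\end{proposition}

We also need two elementary sums. If $0<\alpha,\beta<d$ and $\alpha+\beta>d$, then
\begin{equation}
\label{eq:conv}
\sum_z|z|^{-\alpha}|x-z|^{-\beta}\leq C|x|^{d-\alpha-\beta};
\end{equation}
see \cite[Proposition 1.7]{HHS}. In particular,
$(\tau*\tau)(x)\leq C|x|^{4-d}$ and $(\tau*\tau*\tau)(x)\leq C|x|^{6-d}$. If $Q$ is any
cube of side at most $\ell\geq1$ and $0<\alpha<d$, then
\begin{equation}
\label{eq:cube}
\sum_{z\in Q}|z|^{-\alpha}\leq C\ell^{d-\alpha}.
\end{equation}

The following standard comparison moves estimates between nearby values of $p$.

\begin{lemma}[Thinning]
\label{lem:thinning}
Let $0<q\leq p\leq1$ and $k\geq1$. Then
\begin{align}
\label{eq:thin-one}
\Prob_p(\dist(0,x)\leq k)&\leq(p/q)^k\,\Prob_q(\dist(0,x)\leq k),\\
\label{eq:thin-two}
\Prob_p(\dist(0,x)\leq k,\ \dist(0,y)\leq k)
&\leq(p/q)^{2k}\sum_z\tau_q(z)\tau_q(x-z)\tau_q(y-z).
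\end{align}
Proposition~\ref{prop:inputs}(iii) remains valid for $p_c\leq p\leq p_c+1/k$, with a larger
constant. In particular, $\Prob_{p_c+\eps}(0\conn\infty)\leq C\eps$.
\end{lemma}

\begin{proof}
Obtain $q$-percolation by keeping each $p$-open edge with probability $q/p$. A chosen open
path with at most $k$ edges survives with probability at least $(q/p)^k$, which proves
\eqref{eq:thin-one}. Keeping two such paths and applying the tree-graph inequality
\cite{AN} proves \eqref{eq:thin-two}. A geodesic that survives is still a geodesic, since
thinning only increases distances. Taking $q=p_c$ gives the third assertion, and
$k=\lfloor1/\eps\rfloor$ gives the last.
\end{proof}

Finally, we record how to condition on a witness.

\begin{lemma}[Conditioning on the first witness]
\label{lem:witness}
Fix a finite ordered list of finite edge sets, and let $\Gamma$ be the first one that is
entirely open, if any. Suppose $\Prob_p(\Gamma=\Gamma_0)>0$. If $U$ is an increasing event
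depending only on edges outside $\Gamma_0$, then
$\Prob_p(U\mid\Gamma=\Gamma_0)\leq\Prob_p(U)$.
\end{lemma}

\begin{proof}
Given that $\Gamma_0$ is open, the other edges are still independent, and
$\{\Gamma=\Gamma_0\}$ is a decreasing event in them. Apply the Harris inequality.
\end{proof}

\section{Decay of correlations above the crossover}
\label{sec:decay}

Let $r\geq4/p_c$ be an even integer, and put $q:=p_c-1/r$. Until the proof of
Theorem~\ref{thm:decay}, we take $p:=p_c+1/r$. Define
$$
B_k:=\{x:\dist(0,x)\leq k\},\qquad S_k:=\{x:\dist(0,x)=k\},\qquad
\psi(x):=e^{a_0|x|/\sqrt r}.
$$
The weight $\psi$ satisfies $\psi(x+y)\leq\psi(x)\psi(y)$.

Let $\mathcal F_k$ record the set $B_{k-1}$ and the states of all edges with an endpoint in
it. Given $\mathcal F_k$, the remaining edges are independent with parameter $p$. Let $\Res$
be the effective resistance in $\omega$ between $0$ and $\Z^d\setminus B_{r-1}$, with
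$\Res=\infty$ if $S_r$ is empty. It is $\mathcal F_r$-measurable.

\subsection{Volume and resistance of intrinsic balls}

\begin{lemma}[Moments of an intrinsic ball]
\label{lem:balls}
Let $g(x):=\Prob_p(x\in B_{2r})$ and $Y:=\sum_{x\in B_{2r}}\psi(x)$. Then
$$
\psi(x)g(x)\leq C|x|^{2-d},\qquad \E_p[Y]\leq Cr,\qquad \E_p[Y^2]\leq Cr^3,\qquad
\E_p[1/\Res]\leq Cr^{-2}.
$$
\end{lemma}

\begin{proof}
Proposition~\ref{prop:inputs}(i) gives $\psi(x)\tau_q(x)\leq C|x|^{2-d}$ and
$\sum_x\psi(x)^2\tau_q(x)\leq Cr$. Since $(p/q)^{4r}\leq C$, the first two bounds follow
from \eqref{eq:thin-one}. The third follows from \eqref{eq:thin-two} and
$\psi(x)\psi(y)\leq\psi(z)^2\psi(x-z)\psi(y-z)$.

For $1\leq j\leq r/2$, let $\Pi_j$ be the set of open edges $\{a,b\}$, with $a\in S_{j-1}$
and $b\in S_j$, such that some vertex is at distance $r/2$ from $b$ in
$\omega[\Z^d\setminus B_{j-1}]$. An open path from $0$ to $\Z^d\setminus B_{r-1}$ makes its
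last exit from $B_{j-1}$ through an edge of $\Pi_j$. Thus the $\Pi_j$ are disjoint cutsets.
The Nash-Williams inequality \cite[Chapter 2]{LP} and Cauchy--Schwarz give
$$
\frac1\Res\leq\frac4{r^2}\sum_{j=1}^{r/2}|\Pi_j|.
$$
Conditioning on $\mathcal F_j$ and using Lemma~\ref{lem:thinning}, we obtain
$\E_p|\Pi_j|\leq Cr^{-1}\E_p|S_{j-1}|$. The sum over $j$ is at most
$Cr^{-1}\E_p[Y]\leq C$.
\end{proof}

\subsection{A convolution inequality}

\begin{proposition}[Decay at the thermal length scale]
\label{prop:thermal}
There is a constant $K_0\geq4/p_c$ such that, if $T\leq1$ and $Tr\geq K_0$, then
$G_{p,T}(x)\leq C|x|^{2-d}\psi(x)^{-1}$ for all $x$.
\end{proposition}

\begin{proof}
Write $G:=G_{p,T}$, and set
$$
D:=e^{-T\Res/4},\qquad w(b):=\frac1r\E_p\bigl[D\,\1_{\{r<\dist(0,b)\leq2r\}}\bigr].
$$

\step{Step 1: removing the ball.}
Fix $r<k\leq2r$. If $x\notin B_{2r}$, apply Proposition~\ref{prop:classical}(ii) with
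$U=\Z^d\setminus B_{k-1}$, whose boundary in $\omega$ is $S_k$. Bound each
$\Phi_\omega(b,0)$ by Lemma~\ref{lem:MS}. Both steps are carried out in finite boxes before
taking the limit. For every $x$, this gives
$$
\Phi_\omega(0,x)\leq\1_{\{x\in B_{2r}\}}
+\1_{\{x\in U\}}\,D\sum_{b\in S_k}\Phi_{\omega[U]}(x,b).
$$
The variables $D$, $S_k$, and $U$ are $\mathcal F_k$-measurable. Given $\mathcal F_k$, the
graph $\omega[U]$ is percolation on a subgraph of $\Z^d$, so the conditional mean of
$\Phi_{\omega[U]}(x,b)$ is at most $G(x-b)$. Taking expectations and averaging over $k$
yields
\begin{equation}
\label{eq:renewal}
G\leq g+w*G.
\end{equation}

\step{Step 2: the kernel has small mass.}
Since $D^2\leq2/(T\Res)$, Cauchy--Schwarz and Lemma~\ref{lem:balls} give
$$
\sum_b\psi(b)w(b)\leq\frac{\E_p[DY]}r
\leq\frac Cr\Bigl(\frac{r^3}{Tr^2}\Bigr)^{1/2}=\frac C{\sqrt{Tr}}.
$$
Choose $K_0$ so that this is at most $1/2$.

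\step{Step 3: iteration.}
Put $\widetilde w:=\psi w$ and $\widetilde g:=\psi g$. As $G\leq1$, iterating
\eqref{eq:renewal} gives $\psi G\leq\sum_{j\geq0}\widetilde w^{*j}*\widetilde g$. In each
term of $(\widetilde w^{*j}*\widetilde g)(x)$, one of the $j+1$ displacements $z$ has
$|z|\geq|x|/(j+1)$. Bound that factor pointwise, using $\widetilde g(z)\leq C|z|^{2-d}$ or
$\widetilde w\leq\widetilde g/r$, and sum over the others. Because
$\sum_z\widetilde g(z)\leq Cr$, we get
$$
(\widetilde w^{*j}*\widetilde g)(x)\leq C(j+1)^{d-1}2^{-j}|x|^{2-d}.
$$
Summing over $j$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $r$ be the least even integer with $r\geq K_0/T$, and take $c_2:=1/(K_0+2)$. Then
$p\leq p_c+1/r$. If $|p-p_c|\leq T$, monotonicity in $p$ and
Proposition~\ref{prop:thermal} prove \eqref{eq:decay-upper}. Otherwise $p<p_c$ and
$\varrho\leq2(p_c-p)$, and we use $G_{p,T}\leq\tau_p$ and
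Proposition~\ref{prop:inputs}(i).

For the lower bound, the BK inequality gives
$$
\E_{p_c}\bigl[\dist(0,x)\1_{\{0\conn x\}}\bigr]\leq(\tau*\tau)(x)\leq C|x|^{4-d}.
$$
By \eqref{eq:T} and Markov's inequality, there is a constant integer $A_0$ such that
$\Prob_{p_c}(\dist(0,x)\leq k)\geq c|x|^{2-d}$ for $k=A_0|x|^2$. If
$|x|\leq2\varrho^{-1/2}$, then $k\varrho\leq4A_0$. Equations \eqref{eq:lambda},
\eqref{eq:trivial}, and \eqref{eq:thin-one} now give
$$
G_{p,T}(x)\geq\lambda^k\min\{1,p/p_c\}^k\,\Prob_{p_c}(\dist(0,x)\leq k)\geq c|x|^{2-d}.
$$

Since $\varrho\leq2$, summing \eqref{eq:decay-upper} and \eqref{eq:decay-lower} gives
$\chi\asymp\varrho^{-1}$ and $\sum_x\|x\|^2G_{p,T}(x)\asymp\varrho^{-2}$. Finally, $m_n$ is
the two-point function between $0$ and the vertex obtained by identifying
$\Z^d\setminus\Lambda_n$. Proposition~\ref{prop:classical}(ii) with $U=\Lambda_n$ gives
$\E_p[m_n]\leq\sum_{\|b\|=n}G_{p,T}(b)\to0$.
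\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ON}]
Write the first two coordinates of $\sigma_a$ as $\rho_a(\cos\theta_a,\sin\theta_a)$, with
$\rho_a\in[0,1]$, and condition on the other coordinates. The angles then form an XY model
with couplings $\rho_a\rho_b/T\leq1/T$. Proposition~\ref{prop:classical}(i) and rotation
invariance give $\langle\sigma_0\cdot\sigma_x\rangle\leq(N/2)\Phi_\omega(0,x)$. The same
conditioning bounds the finite-volume magnetization in the first coordinate direction by
$m_n$. Apply Theorem~\ref{thm:decay}.
\end{proof}

\section{Chains of critical paths}
\label{sec:chains}

From now on, $\omega$ is critical percolation unless stated otherwise, and we omit the
subscript $p_c$. The construction has three parameters, chosen in this order:
\begin{enumerate}
\item a small $\delta\in(0,1)$, fixed in Proposition~\ref{prop:second};
\item an integer $R$, large in terms of $\delta$;
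\item an integer $L\geq R$, large in terms of $\delta$ and $R$.
\end{enumerate}
Until Subsection~\ref{subsec:conclusion}, constants do not depend on these parameters. Put
$u:=Re_1$.

\subsection{Skeletons and chains}

Fix a target $x$ with $x\cdot e_1=\|x\|\geq900L$, and set $n:=\lfloor\|x\|/(30L)\rfloor$.
Then $30L\leq\|x\|/n\leq31L$. Let $W$ be simple random walk on $\{0\}\times\Z^{d-1}$ started
at $0$, and define
$$
z_t:=\lfloor tx/n\rfloor+LW_{\min\{t,n-t\}},\qquad 0\leq t\leq n,
$$
with floors taken coordinatewise. Thus $z_0=0$, $z_n=x$, and $\|z_t-z_{t-1}\|\leq32L$. The
first coordinates of the $z_t$ are deterministic and increase by at least $30L$ at each step.

Given $W$, choose $y_t$ uniformly in $z_t+\Lambda_L$, independently for $0<t<n$. Set
$y_n:=x$, $v_1:=0$, and $v_{t+1}:=y_t+u$. We call $\gamma:=((z_t),(y_t))$ a
\emph{skeleton} and denote its law by $\mu$. Step $t$ of a chain will run from $v_t$ to
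$y_t$ inside the cube
$$
Q_t:=\Bigl\lfloor\frac{z_{t-1}+z_t}2\Bigr\rfloor+\Lambda_{20L},\qquad1\leq t\leq n.
$$
Every skeleton has the following properties.
\begin{enumerate}
\item[(G1)] The points $v_t$ and $y_t$, and the straight segment from $y_t$ to $v_{t+1}$
when $t<n$, lie within distance $18L$ of the centre of $Q_t$. Also,
$27L\leq\|v_t-y_t\|\leq36L$.
\item[(G2)] Each of $v_t,y_t$ is at distance at least $R$ from each of $v_{t+1},y_{t+1}$.
\item[(G3)] If $|t-t'|\geq2$, then $Q_t$ and $Q_{t'}$ are at distance at least $20L$. This
remains true when the two cubes belong to different skeletons.
\end{enumerate}

For paths $P$ and $P'$, viewed as vertex sets, define
$$
I(P,P'):=\sum_{a\in P}\sum_{b\in P'}\kappa(a-b),\qquad
\kappa(z):=|z-u|^{4-d}+|z+u|^{4-d}.
$$
This quantity will bound the weight of detours that leave one path, cross a single segment,
and return to the other. Let $A$ be the constant chosen in Lemma~\ref{lem:step} below.

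\begin{definition}[Chain]
\label{def:chain}
Fix a skeleton and $1\leq i\leq j\leq n$. A \emph{chain on $[i,j]$} is a sequence
$(P_i,\ldots,P_j)$ with the following properties.
\begin{enumerate}
\item[(a)] Each $P_t$ is a self-avoiding path from $v_t$ to $y_t$ in $Q_t$, with at most
$AL^2$ vertices and $I(P_t,P_t)\leq\delta L^2$.
\item[(b)] For $i\leq t<j$, the paths $P_t$ and $P_{t+1}$ are vertex-disjoint and satisfy
$I(P_t,P_{t+1})\leq\delta L^2$.
\end{enumerate}
Let $H_{i,j}$ be the increasing event that all edges of some chain on $[i,j]$ are open. For
an empty interval, $H_{i,j}$ is the sure event.
\end{definition}

We fix an ordering of the chains on each interval and call the first open one
\emph{canonical}. A subinterval of a chain is again a chain. By (G3), paths with
$|t-t'|\geq2$ are disjoint and satisfy $I(P_t,P_{t'})\leq2A^2L^{8-d}\leq2A^2L$. For large
$L$, every chain therefore consists of vertex-disjoint paths, and
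\begin{equation}
\label{eq:allpairs}
I(P_t,P_{t'})\leq\delta L^2\qquad\text{for all }t,t'.
\end{equation}

\subsection{The probability of one step}

The restrictions in Definition~\ref{def:chain}(a) cost only a constant factor.

\begin{lemma}[One step]
\label{lem:step}
There are constants $A$ and $c_0\in(0,1)$ such that, for $R$ large in terms of $\delta$,
every skeleton satisfies $\Prob(H_{t,t})\geq c_0L^{2-d}$ for all $t$.
\end{lemma}

\begin{proof}
Write $v:=v_t$ and $y:=y_t$. By (G1) and Proposition~\ref{prop:inputs}(ii), these points are
connected inside $Q_t$ with probability at least $2c_0L^{2-d}$. On this event, choose an
open self-avoiding path $P$ from $v$ to $y$ in $Q_t$. Otherwise put $P:=\varnothing$.

The BK inequality gives $\E|P|\leq(\tau*\tau)(y-v)\leq CL^{4-d}$. We choose $A$ so that
$\Prob(|P|>AL^2)\leq c_0L^{2-d}/2$.

Two vertices of $P$ divide it into three edge-disjoint connections. Hence
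$$
\E[I(P,P)]\leq2\sum_{\|z\|\leq40L}\tau(z)\kappa(z)\,(\tau*\tau)(y-v-z).
$$
For $\|z\|\leq2L$, the last factor is at most $CL^{4-d}$, and
$\sum_z\tau(z)\kappa(z)\leq CR^{6-d}$ by \eqref{eq:conv}. For $\|z\|>2L$, we have
$\tau(z)\kappa(z)\leq CL^{6-2d}$, and the last factor sums to at most $CL^4$ by
\eqref{eq:cube}. Since $R\leq L$, the two ranges together give
$\E[I(P,P)]\leq CR^{6-d}L^{4-d}$. Thus
$$
\Prob\bigl(I(P,P)>\delta L^2\bigr)\leq C\delta^{-1}R^{6-d}L^{2-d}\leq c_0L^{2-d}/2
$$
for large $R$.
\end{proof}

\subsection{Cutting a chain}

The BK inequality gives $\Prob(H_{i,j})\leq\Prob(H_{i,k})\Prob(H_{k+1,j})$. We need a
reverse inequality whose constant does not depend on the lengths of the two parts.

\begin{proposition}[Quasi-multiplicativity]
\label{prop:split}
For $R$ and $L$ large, every skeleton satisfies
\begin{equation}
\label{eq:split}
\Prob(H_{i,j})\geq\tfrac12\,\Prob(H_{i,k})\,\Prob(H_{k+1,j}),\qquad1\leq i\leq k<j\leq n.
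\end{equation}
\end{proposition}

\begin{proof}
We use induction on $j-i$, so assume \eqref{eq:split} for all shorter intervals. In
particular, $H_{i,k}$ and $H_{k+1,j}$ have positive probability. Let $\omega$ and $\omega'$
be independent critical configurations, and let $\mathbf P$ be their joint law conditioned
on $\omega\in H_{i,k}$ and $\omega'\in H_{k+1,j}$. Denote the two canonical chains by
$(P_i,\ldots,P_k)$ and $(P'_{k+1},\ldots,P'_j)$.

\step{Step 1: splicing the configurations.}
Let $\mathcal C$ be the cluster of $v_k$ in $\omega[Q_k]$. Let $\mathcal S$ consist of the
edges inside the cubes $Q_i,\ldots,Q_{k-1}$ and the edges inside $Q_k$ with an endpoint in
$\mathcal C$. The event $\{\mathcal S=S\}$ depends only on the edges of $S$. Therefore,
before conditioning, the configuration $\omega''$ that equals $\omega$ on $\mathcal S$ and
$\omega'$ elsewhere is again critical percolation.

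The first chain lies in $\mathcal S$, and $P_k\subseteq\mathcal C$. By (G3), the second
chain avoids $\mathcal S$ if $P'_{k+1}\cap\mathcal C=\varnothing$. If also
$I(P_k,P'_{k+1})\leq\delta L^2$, the two chains together show that $\omega''\in H_{i,j}$.
It is thus enough to prove
\begin{equation}
\label{eq:two-errors}
\mathbf P(P'_{k+1}\cap\mathcal C\neq\varnothing)\leq\tfrac14,\qquad
\mathbf P\bigl(I(P_k,P'_{k+1})>\delta L^2\bigr)\leq\tfrac14.
\end{equation}

\step{Step 2: one-point bounds.}
Put $f_t(a):=|a-v_t|^{2-d}+|a-y_t|^{2-d}$. If $a\in P_k$, then the events $v_k\conn a$,
$a\conn y_k$, and $H_{i,k-1}$ occur disjointly. The induction hypothesis and
Lemma~\ref{lem:step} give $\Prob(H_{i,k})\geq\frac12c_0L^{2-d}\Prob(H_{i,k-1})$. Since $a$
is at distance at least $13L$ from one of $v_k,y_k$, the BK inequality yields
\begin{equation}
\label{eq:onepoint}
\mathbf P(a\in P_k)\leq CL^{d-2}\tau(a-v_k)\tau(y_k-a)\leq Cf_k(a).
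\end{equation}
In the same way, $\mathbf P(b\in P'_{k+1})\leq Cf_{k+1}(b)$.

\step{Step 3: the paths rarely meet.}
If $b\in\mathcal C$, take an open path from $v_k$ to $b$ in $Q_k$ and keep the part after
its last visit to the first chain. This part joins $P_{k-1}\cup P_k$ to $b$ without using
an edge of the chain; here $P_{k-1}:=\varnothing$ if $k=i$. By Lemma~\ref{lem:witness},
$$
\mathbf P(b\in\mathcal C\mid P_i,\ldots,P_k)\leq\sum_{a\in P_{k-1}\cup P_k}\tau(b-a).
$$
For $b\in Q_{k+1}$, the vertices of $P_{k-1}$ contribute at most $CL^{4-d}$, by (G3). Now
use independence of $\omega$ and $\omega'$, the bound $|P'_{k+1}|\leq AL^2$, and
\eqref{eq:onepoint}:
$$
\mathbf P(P'_{k+1}\cap\mathcal C\neq\varnothing)
\leq CL^{6-d}+C\sum_{a,b}f_k(a)\tau(b-a)f_{k+1}(b)\leq CR^{6-d}.
$$
The last inequality is \eqref{eq:conv} together with (G2). This proves the first bound in
\eqref{eq:two-errors} for large $R$.

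\step{Step 4: the interaction is small.}
By \eqref{eq:conv} and $d\geq7$, the sum $\sum_b\kappa(a-b)f_{k+1}(b)$ is at most a constant
times the sum of $|a-w|^{-1}$ over the four points $w\in\{v_{k+1}\pm u,\,y_{k+1}\pm u\}$.
For any $v$ and $w$,
$$
|a-v|^{2-d}|a-w|^{-1}\leq|a-v|^{1-d}+|a-w|^{1-d}.
$$
Summing over $a\in Q_k$ and using \eqref{eq:cube} and \eqref{eq:onepoint}, we find that
$I(P_k,P'_{k+1})$ has $\mathbf P$-mean at most $CL$. Markov's inequality bounds the second
probability in \eqref{eq:two-errors} by $C/(\delta L)$, which is at most $1/4$ for large $L$.
\end{proof}

\section{Long-range order below the crossover}
\label{sec:order}

\subsection{Sprinkling with segments}

Mark each vertex independently with probability
\begin{equation}
\label{eq:s}
s:=\frac1{\delta L^2},
\end{equation}
independently of $\omega$. Let $\omega^*$ be obtained from $\omega$ by opening, for every
marked $y$, the $R$ edges of the straight segment from $y$ to $y+u$. A segment can be paid
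for with a single factor of $s$, whatever its fixed length.

\begin{lemma}[Domination]
\label{lem:domination}
There is $K_R<\infty$, depending only on $R$ and $d$, such that $\omega^*$ is stochastically
dominated by Bernoulli percolation with parameter $\min\{1,p_c+K_Rs\}$.
\end{lemma}

\begin{proof}
Define $q$ by $(1-q)^R=1-p_c$. Each edge parallel to $e_1$ lies in exactly $R$ segments. We
may therefore generate $\omega$ on these edges by letting each segment open each of its
edges independently with probability $q$. A marked segment opens all its edges. The choices
of different segments are independent.

Reveal the $R$ choices of one segment in order. If an earlier edge was not opened, the
segment is unmarked. If the first $j$ edges were all opened, the segment is marked with
conditional probability $s/(s+(1-s)q^j)\leq sq^{-R}$. In both cases, the next edge is opened
with conditional probability at most $q+sq^{-R}$. The choices are thus dominated by
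independent ones with this parameter. Taking the union over the $R$ segments containing an
edge proves the lemma with $K_R=Rq^{-R}$.
\end{proof}

\subsection{The second moment}

For a skeleton $\gamma$, let $E_\gamma$ be the event that $H_{1,n}$ occurs and
$y_1,\ldots,y_{n-1}$ are all marked. On $E_\gamma$, the canonical chain and the segments at
these marks join $0$ to $x$ in $\omega^*$.

We use primes for the objects belonging to a second skeleton $\gamma'$. The set of
\emph{close times} is
$$
\cN:=\{0\leq t\leq n:\|z_t-z'_t\|\leq104L\}.
$$
The cubes $Q'_t$ and $Q'_{t+1}$ lie in $z'_t+\Lambda_{36L}$, and the cubes
$Q_{t-1},\ldots,Q_{t+2}$ lie in $z_t+\Lambda_{68L}$. Together with (G3), this shows that
\begin{equation}
\label{eq:close}
Q'_t\cap\bigcup_jQ_j\neq\varnothing\quad\Longrightarrow\quad t-1\in\cN\text{ and }t\in\cN.
\end{equation}

\begin{proposition}[Second moment with an exponential weight]
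\label{prop:second}
There is a constant $\delta\in(0,1)$ such that, for $R$ and $L$ large and
$n\geq1+d\log_2L$,
\begin{equation}
\label{eq:second}
\sum_{\gamma,\gamma'}\mu(\gamma)\mu(\gamma')\,e^{\delta|\cN|}\,
\frac{\Prob(E_\gamma\cap E_{\gamma'})}{\Prob(E_\gamma)\Prob(E_{\gamma'})}
\leq C\delta^{-2}L^4.
\end{equation}
\end{proposition}

\begin{proof}
Write $H:=H_{1,n}$ and $H':=H'_{1,n}$. Comparing first coordinates shows that
$y_t=y'_{t'}$ is possible only for $t=t'$. Hence
\begin{equation}
\label{eq:marks}
\frac{\Prob(E_\gamma\cap E_{\gamma'})}{\Prob(E_\gamma)\Prob(E_{\gamma'})}
=\frac{\Prob(H'\mid H)}{\Prob(H')}\prod_{0<t<n}s^{-\1_{\{y_t=y'_t\}}}.
\end{equation}
We condition on $H$ and on the value of its canonical chain $\Gamma=(P_1,\ldots,P_n)$. All
estimates will be uniform in $\Gamma$. With $P_0=P_{n+1}=\varnothing$, set
$$
\widehat P_t:=P_{t-1}\cup P_t\cup P_{t+1},\qquad
h_t(z):=\min\Bigl\{1,\sum_{a\in\widehat P_t}\tau(z-a)\Bigr\}.
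$$

\step{Step 1: the first chain acts as a potential.}
Suppose that $H'$ occurs, with an open chain $(P'_1,\ldots,P'_n)$. Let $J$ be the set of
$t$ for which $P'_t$ shares a vertex with $\Gamma$. By \eqref{eq:close},
$$
J\subseteq\mathcal T:=\{1\leq t\leq n:t-1\in\cN\text{ and }t\in\cN\}.
$$
For $t\in J$, keep the part of $P'_t$ before its first visit to $\Gamma$ and the part after
its last visit. By (G3), these parts join $v'_t$ and $y'_t$ to $\widehat P_t$. The following
events therefore occur disjointly, using only edges outside $\Gamma$:
\begin{itemize}
\item $v'_t\conn\widehat P_t$ and $y'_t\conn\widehat P_t$, for each $t\in J$;
\item $H'_{i,j}$, for each maximal interval $[i,j]$ of $\{1,\ldots,n\}\setminus J$.
\end{itemize}
Lemma~\ref{lem:witness} and the BK inequality give
$$
\Prob(H'\mid\Gamma)\leq\sum_{J\subseteq\mathcal T}\ \prod_{[i,j]}\Prob(H'_{i,j})
\prod_{t\in J}h_t(v'_t)h_t(y'_t).
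$$
For each $J$, at most $2|J|$ cuts divide $[1,n]$ into these intervals and the single steps
of $J$. Proposition~\ref{prop:split} and Lemma~\ref{lem:step} imply
$$
\Prob(H')\geq4^{-|J|}\,(c_0L^{2-d})^{|J|}\prod_{[i,j]}\Prob(H'_{i,j}).
$$
The probabilities of the intervals cancel. With $C_*:=4/c_0$, we obtain
\begin{equation}
\label{eq:potential}
\frac{\Prob(H'\mid\Gamma)}{\Prob(H')}
\leq\prod_{t\in\mathcal T}\bigl(1+C_*L^{d-2}h_t(v'_t)h_t(y'_t)\bigr).
\end{equation}

\step{Step 2: moving the weights to the junctions.}
Set
$$
\alpha_-:=C_*\delta^{-1}L^2,\qquad \alpha_+:=\delta L^{d-4}.
$$
Their product is $C_*L^{d-2}$. Since $d>6$, for large $L$ we have
$1\leq\alpha_-\leq\alpha_+$ and $\alpha_+/\alpha_-\leq L^d\leq2^{n-1}$. Let
$\alpha_1,\ldots,\alpha_n$ be the geometric progression from $\alpha_-$ to $\alpha_+$, and
put $\beta_t:=\alpha_-\alpha_+/\alpha_t$. Then
\begin{equation}
\label{eq:weights}
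\alpha_1=\beta_n=\alpha_-,\qquad1\leq\alpha_t,\beta_t\leq\delta L^{d-4},\qquad
\beta_t\alpha_{t+1}\leq2C_*L^{d-2}.
\end{equation}
The factor with index $t$ in \eqref{eq:potential} is at most
$(1+\alpha_th_t(v'_t))(1+\beta_th_t(y'_t))$. Recall that $v'_{t+1}=y'_t+u$, and note that
$y_t=y'_t$ implies $t\in\cN$. Grouping the factors that depend on the same $y'_t$ gives
\begin{equation}
\label{eq:junctions}
\frac{\Prob(H'\mid\Gamma)}{\Prob(H')}\prod_{0<t<n}s^{-\1_{\{y_t=y'_t\}}}
\leq(1+\alpha_-)^2\prod_{\substack{t\in\cN\\0<t<n}}V_t(y'_t),
\end{equation}
where
$$
V_t(y):=\bigl(1+\beta_th_t(y)\bigr)\bigl(1+\alpha_{t+1}h_{t+1}(y+u)\bigr)
\bigl(1+s^{-1}\1_{\{y=y_t\}}\bigr).
$$

\step{Step 3: averaging at one junction.}
Let $Q:=z'_t+\Lambda_L$. Each $\widehat P_t$ has at most $3AL^2$ vertices, so
\eqref{eq:cube} and \eqref{eq:weights} give
$$
\sum_{y\in Q}\bigl(\beta_th_t(y)+\alpha_{t+1}h_{t+1}(y+u)\bigr)
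\leq C\delta L^{d-4}\cdot L^2\cdot L^2=C\delta L^d.
$$
For the product of the two potentials, we use the regularity condition
\eqref{eq:allpairs}:
$$
\sum_yh_t(y)h_{t+1}(y+u)
\leq\sum_{a\in\widehat P_t}\sum_{b\in\widehat P_{t+1}}(\tau*\tau)(a-b+u)
\leq C\sum_{a\in\widehat P_t}\sum_{b\in\widehat P_{t+1}}\kappa(a-b)\leq C\delta L^2.
$$
Multiplying by $\beta_t\alpha_{t+1}$ again gives at most $C\delta L^d$. Finally, the terms
of $V_t$ containing the indicator are supported at one point. Since $h_t,h_{t+1}\leq1$,
they sum to at most
$$
s^{-1}(1+\beta_t)(1+\alpha_{t+1})\leq\delta L^2\cdot8C_*L^{d-2}.
$$
As $|Q|\geq L^d$, there is a constant $C_1$, independent of $\delta$, $R$, and $L$, such
that
\begin{equation}
\label{eq:average}
\frac1{|Q|}\sum_{y\in Q}V_t(y)\leq1+C_1\delta.
\end{equation}

\step{Step 4: averaging over the walks.}
Given $\gamma$, $\Gamma$, and $W'$, the set $\cN$ is determined, and the points $y'_t$ are
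independent and uniform in their cubes. By \eqref{eq:marks}, \eqref{eq:junctions}, and
\eqref{eq:average}, the left-hand side of \eqref{eq:second} is at most
$$
(1+\alpha_-)^2\,\E\bigl[e^{(1+C_1)\delta|\cN|}\bigr].
$$
We have $|\cN|\leq2N_*$, where
$$
N_*:=\#\{k\geq0:\|W_k-W'_k\|\leq104\}.
$$
The difference $W-W'$ is a transient random walk. By the strong Markov property, its number
$N_*$ of visits to a fixed finite set has an exponential tail, with constants depending only
on $d$. Choose $\delta$ so small that $\E[e^{2(1+C_1)\delta N_*}]\leq2$. Since
$\alpha_-=C_*\delta^{-1}L^2$, this proves \eqref{eq:second}.
\end{proof}

\subsection{From chains to correlations}
\label{subsec:conclusion}

We now fix $\delta$ and $R$ as above. They depend only on $d$, so constants may depend on
them.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Set
$$
L:=\bigl\lceil(K_R/(\delta\eps))^{1/2}\bigr\rceil .
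$$
Then $L^2\asymp1/\eps$ and $K_Rs\leq\eps$, and $L$ is as large as required when $\eps_0$ is
small. By symmetry, we may assume $x\cdot e_1=\|x\|$. If
$\|x\|\geq C\eps^{-1/2}\log(1/\eps)$ with $C$ large, then $\|x\|\geq900L$ and
$n\geq1+d\log_2L$.

\step{The two-point function.}
Define
$$
X_\gamma:=\frac{\mu(\gamma)\1_{E_\gamma}}{\Prob(E_\gamma)},\qquad\text{so that}\qquad
\E\sum_\gamma X_\gamma=1 .
$$
On $E_\gamma$, concatenate the canonical chain with its segments and erase loops. This gives
a self-avoiding path $\pi_\gamma$ from $0$ to $x$ in $\omega^*$. By (G1), step $t$ of a
chain and the following segment lie in the cube with index $t$. Together they have at most
$AL^2+R\leq(A+1)L^2$ edges. Hence \eqref{eq:close} gives
$$
|\pi_\gamma\cap\pi_{\gamma'}|\leq(A+1)L^2|\cN|.
$$
Choose $c_1$ small. For $T\leq c_1\eps$, \eqref{eq:lambda} then implies
$\lambda^{-2|\pi_\gamma\cap\pi_{\gamma'}|}\leq e^{\delta|\cN|}$.

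Apply Lemma~\ref{lem:paths} in $\omega^*$, take expectations, and use Cauchy--Schwarz and
Proposition~\ref{prop:second}:
$$
1\leq\E\bigl[\Phi_{\omega^*}(0,x)^2\bigr]\;
\E\Bigl[\sum_{\gamma,\gamma'}X_\gamma X_{\gamma'}e^{\delta|\cN|}\Bigr]
\leq CL^4\,\E\bigl[\Phi_{\omega^*}(0,x)\bigr].
$$
The correlation is increasing in the set of open edges. Lemma~\ref{lem:domination} therefore
gives $G_{p,T}(x)\geq cL^{-4}\geq c\eps^2$, which is \eqref{eq:order}.

\step{The magnetization.}
Fix $k$ and let $\|x\|>2k+2$. Identify all vertices outside $\Lambda_k\cup(x+\Lambda_k)$,
which can only increase the correlation, and fix the angle of the resulting vertex to zero.
The two boxes are then independent, and $\sin\theta_0$ has mean zero. Their disorders are
also independent. Thus $G_{p,T}(x)\leq(\E_p[m_k])^2$. Letting $x\to\infty$ and then
$k\to\infty$, and using \eqref{eq:trivial} and Lemma~\ref{lem:thinning}, we conclude that
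$$
c\eps^2\leq\limsup_{x\to\infty}G_{p,T}(x)\leq M(p,T)^2\leq\Prob_p(0\conn\infty)^2
\leq C\eps^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:order} gives $M(p_c+\eps,c_1\eps)>0$ for small $\eps$. If $\eps\leq c_2$,
Theorem~\ref{thm:decay} gives $M(p_c+\eps,\eps/c_2)=0$. Since $M$ is nonincreasing in $T$,
it follows that $c_1\eps\leq T_c(p_c+\eps)\leq\eps/c_2$.
\end{proof}

\section{Open problems}
\label{sec:open}

\paragraph{The crossover window.}
Does $T_c(p_c+\eps)/\eps$ converge as $\eps\downarrow0$? Our estimates leave a gap of a
constant factor between the ordered and disordered regions. We expect the limit to be
determined by the ratio between the number of pivotal edges and the effective resistance of
a long critical connection.

\paragraph{Spins with more components.}
Corollary~\ref{cor:ON} gives one half of Theorem~\ref{thm:main} for the Heisenberg model.
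Proposition~\ref{prop:second} concerns only percolation, so it applies to any spin system.
The missing ingredient in our approach is an analogue of Lemma~\ref{lem:paths} for $N\geq3$.

\paragraph{Dimensions three to six.}
For $3\leq d\leq5$, the predicted crossover exponent is the nontrivial resistance exponent,
and logarithmic corrections are expected at $d=6$. Is $T_c(p)\leq C(p-p_c)$ in every
dimension? This would follow if XY order on a bounded-degree graph at small temperature $T$
forced percolation after deleting each edge with probability $cT$.

\end{document}
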